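\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\db}{\overline{\partial}}

\begin{document}
\title[Fillings and smoothings of sandwiched singularities]{On the
correspondence between fillings and smoothings of sandwiched singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{32S30, 32S55, 53D35, 57R17}
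\keywords{Sandwiched singularities, smoothing components, Milnor fibers,
symplectic fillings, incidence matrices}

\begin{abstract}
A sandwiched surface singularity is encoded by a decorated plane curve germ
$(C,l)$. Each of its smoothings, and each minimal symplectic filling of its
boundary, has an \emph{incidence matrix}. N\'emethi and Popescu-Pampu proved
that this matrix is an invariant of the Milnor fiber. We prove a converse.
Call a matrix \emph{curvilinear} if, for some smooth germ $L$, each branch
$C_i$ passes at most $C_i\cdot L$ times through the points of multiplicity at
least three. For every sandwiched singularity, each numerically admissible
curvilinear matrix belongs to exactly one smoothing component and to exactly
one minimal symplectic filling. The bound cannot be raised by one. It follows
that Lisca's correspondence between fillings and smoothings, which is known to
fail for sandwiched singularities, holds \emph{stably} for all of them: after
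one explicit cobordism is attached, every minimal filling becomes a Milnor
fiber and the incidence matrix becomes a complete invariant.
\end{abstract}

\maketitle

\section{Introduction}

Lisca conjectured in \cite{L} that the minimal symplectic fillings of the
contact boundary of a cyclic quotient singularity correspond bijectively to
its smoothing components. N\'emethi and Popescu-Pampu proved this in
\cite{NP1}. In \cite{NP2} they took a first step towards the much larger class
of sandwiched singularities.

Let us describe the setting. By de Jong and van Straten \cite{JS}, a
sandwiched singularity $X(C,l)$ is encoded by a reduced plane curve germ $C$
whose branches $C_i$ carry weights $l_i$. Its smoothings come from
\emph{picture deformations}, which turn $C$ into a union of immersed discs
with marked ordinary multiple points. The multiplicities of the discs at these
points form the \emph{incidence matrix}. It satisfies simple numerical
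conditions, whose solutions we call \emph{admissible}. The theorem of
\cite{NP2} is that the Milnor fiber, with its marked boundary, determines the
matrix. Plamenevskaya and Starkston \cite{PS1,PS2} later showed that all
minimal symplectic fillings come from $C^\infty$ analogues of these pictures.
So there are maps
$$\{\text{smoothing components}\}\to\{\text{minimal fillings}\}\to
\{\text{admissible matrices}\}.$$

Three questions arise. Which admissible matrices come from smoothings? Does
the matrix determine the smoothing component, as predicted in \cite{JS}? Which
fillings are Milnor fibers? All fillings are Milnor fibers for quotient
singularities \cite{PPSU}, and for certain other weighted homogeneous ones
(see for instance \cite{CP}). This is false in general \cite{PS1,PS2,BPS}, and
the answer to the first question may depend on the analytic type of $C$. Park
and Shin \cite{PaS} obtain equations for the smoothing components of any given
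normal surface singularity, but these do not give a criterion in terms of the
matrix.

This paper answers the three questions under one numerical hypothesis on the
matrix, with no hypothesis on the singularity. Let $h_i$ be the number of
times the $i$-th disc passes through points of multiplicity at least $3$. We
call the matrix \emph{curvilinear} if $h_i\le C_i\cdot L$ for all $i$, for
some smooth germ $L$. We prove that \emph{every curvilinear admissible matrix
is the incidence matrix of exactly one smoothing component, and the Milnor
fiber of that component is the only minimal symplectic filling with this
matrix} (see Theorem \ref{main}). The statement becomes false if $C_i\cdot L$
is replaced by $C_i\cdot L+1$ (see subsection \ref{examp}).

We do not classify the fillings whose matrix is not curvilinear. However,
every admissible matrix becomes curvilinear when enough full twists, split
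into double points, are added to the picture. This gives a result on all
fillings of all sandwiched singularities: \emph{there is an explicit
cobordism, depending only on $(C,l)$, whose attachment turns every minimal
filling into a Milnor fiber of a fixed sandwiched singularity, and two
fillings become equivalent exactly when they have the same incidence matrix}
(see Theorem \ref{stable}). In this sense the invariant of \cite{NP2} is the
only stable one. Stable equivalence theorems for monodromy factorizations go
back to Kulikov and Kharlamov \cite{KK} and to Auroux \cite{A}. There the
number of stabilizations depends on the factorizations being compared. Here it
does not, a real difference since even planar contact manifolds may have
infinitely many fillings \cite{B}.

The main step is an isotopy theorem for immersed discs bounded by an arbitrary
algebraic link (Theorem \ref{isotopy}). In the projective plane such results
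follow from automatic transversality \cite{HLS,Ba}. In the ball one must also
prevent intersection points from escaping through the boundary. We do this by
realizing the link by periodic orbits of a vector field which turns all pairs
of points positively. The discs then solve a nonlinear Lagrange interpolation
problem which has a unique solution. The role of positive twisting is inspired
by \cite{HWZ}, and the analysis uses the methods of Vekua \cite{V}. Embedded
and nodal symplectic surfaces bounded by algebraic links are studied in the
recent preprint \cite{SI}. We do not use it, and we claim no novelty for the
case of Theorem \ref{isotopy} in which there are only double points.

\subsection{Conventions and notations}
Incidence matrices are taken up to permutation of columns. The boundary of a
filling is identified with that of the singularity. Two fillings are
\emph{equivalent} if they are symplectic deformation equivalent by a
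diffeomorphism which respects these identifications up to isotopy (a
\emph{strong} diffeomorphism in the sense of \cite{NP2}). We write $\ii$ for
$\sqrt{-1}$, and $\partial$, $\db$ for the two complex derivatives of a
function of one complex variable.

\section{Generalities}

Here we fix the numerical definitions, quote the results on smoothings and
fillings which we need, and prove two lemmas of general position.

\subsection{Curvilinear matrices}\label{curvi}
Throughout, $(C,l)$ is a \emph{standard decorated germ} in the sense of
\cite{NP2}, with branches $C_1,\dots,C_r$. That is, one blows up infinitely
near points of $C$ until the multiplicities of $C_i$ at these points add up to
$l_i$, and on each branch this goes at least one step beyond the minimal
embedded resolution. Contracting the exceptional curves which miss the strict
transform of $C$ gives $X(C,l)$. Every sandwiched singularity has this form.
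Let $p_i$ be the multiplicity of $C_i$, and put $p=\sum p_i$, $|l|=\sum l_i$
and $\delta=\delta(C)$.

\begin{definition}
An integer matrix $\cI=(m_{ij})$ with $r$ rows and no zero column is
\emph{admissible} if $0\le m_{ij}\le p_i$ and, for all $i$ and all $k\neq i$,
\begin{equation}\label{num}
\sum_j\binom{m_{ij}}2=\delta(C_i),\qquad
\sum_j m_{ij}m_{kj}=C_i\cdot C_k,\qquad \sum_j m_{ij}=l_i .
\end{equation}
The $j$-th column is \emph{heavy} if $m_j:=\sum_i m_{ij}\ge3$, and \emph{free}
if $m_j=1$. Put $h_i=\sum_{j\text{ heavy}}m_{ij}$. An admissible matrix is
\emph{curvilinear} if there is a smooth curve germ $L$ through $0$ with
$h_i\le C_i\cdot L$ for all $i$.
\end{definition}

We fix coordinates $(x,y)$ such that $\{x=0\}$ is tangent to no branch, and we
parametrize $C_i$ by $(\tau^{p_i},\eta_i(\tau))$.

Let $\cI$ be curvilinear. If $L$ is a branch of $C$, replace it by another
smooth germ having high contact with it. If $L$ is tangent to $\{x=0\}$, then
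$C_i\cdot L=p_i$, and we may replace it by a generic line. After a
substitution $y\mapsto y-g(x)$ we get $L=\{y=0\}$. So, renumbering the
branches, whenever a curvilinear matrix is given we may assume that
\begin{equation}\label{normal}
h_i\le q_i:=\operatorname{ord}\eta_i<\infty,\qquad
q_1/p_1\ge\dots\ge q_r/p_r .
\end{equation}

\subsection{Smoothings, following de Jong and van Straten}
A \emph{picture deformation} of $(C,l)$ is a $1$-parameter deformation of the
parametrizations of the branches, together with a deformation of the divisor
$l$ of degrees $l_i$ on the normalization, whose general fiber is of the
following kind. It has only ordinary multiple points, and $l$ is the reduced
preimage of a finite set of \emph{marked points} containing all of them. The
entry $m_{ij}$ of the incidence matrix is the multiplicity of the $i$-th
component at the $j$-th marked point. This matrix is admissible.

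Let $(D,l)$ be either $(C,l)$ or such a general fiber, in a Milnor ball $B$.
Let $\pi$ be the sequence of blow-ups described above in the first case, and
the blow-up of the marked points in the second. Write $\pi^*D=\tilde D+G$ with
$G$ exceptional, and put $J(D,l)=\pi_*\cO(-G)$. The blow-up of this ideal has
$X(C,l)$ as its only singularity in the first case, and is smooth in the
second. Let $\fc$ be the conductor divisor on $\tilde D$.

\begin{lemma}\label{ideal}
The ideal $J(D,l)$ consists of the functions whose pull-back to $\tilde D$
vanishes on $\fc+l$. Its $k$-th power has colength
$\frac12\bigl(k^2(2\delta+|l|)+k|l|\bigr)$.
\end{lemma}

\begin{proof}
Noether's formula for the conductor gives $G|_{\tilde D}=\fc+l$. The bundle
$\cO(-G-\tilde D)$ is trivial, so its first higher direct image vanishes.
Hence $J(D,l)$ contains the equation of $D$ and maps onto
$\cO_{\tilde D}(-\fc-l)$. This is the first assertion.

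Let $\mu_v$ be the multiplicities of $D$ at the points blown up. By Zariski's
theory of complete ideals \cite[Chapters 4 and 8]{C}, $J(D,l)^k=\pi_*\cO(-kG)$
has colength $\sum\binom{k\mu_v+1}2$. In both cases $\sum\mu_v=|l|$ and
$\sum\binom{\mu_v}2=\delta$.
\end{proof}

\begin{theorem}[{\cite[(4.4), (4.7)]{JS}}]\label{JS}
A picture deformation gives a smoothing of $X(C,l)$, by blowing up the family
of the ideals $J(D,l)$ of its fibers. A general $1$-parameter smoothing on any
smoothing component arises in this way.
\end{theorem}

By \cite{NP2}, the incidence matrix depends only on the smoothing component.

\subsection{Fillings, following Plamenevskaya and Starkston}\label{fill}
Take for $B$ a bidisc with base $\Delta=\{|x|\le\rho\}$. Let
$g_1(\theta),\dots,g_p(\theta)$, for $\theta\in\R$, be the ordinates of the
points of $C$ above $x=\rho e^{\ii\theta}$. They are the values of the Puiseux
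roots of $C$. If the roots numbered $a$ and $b$ first differ at order
$\alpha_{ab}$, then $\frac{d}{d\theta}\arg(g_a-g_b)$ tends uniformly to
$\alpha_{ab}$ as $\rho\to0$. We fix $\rho$ so small that
\begin{equation}\label{speed}
\frac{d}{d\theta}\arg(g_a-g_b)>\alpha_{ab}-\varepsilon\quad(a\ne b),
\qquad \varepsilon:=\frac1{8p}.
\end{equation}
This is unaffected by the substitutions $y\mapsto y-g(x)$.

An \emph{arrangement} bounded by $(C,l)$ is a union $D$ of smoothly immersed
discs $D_i\subset\Delta\times\C$ with $\partial D_i=\partial C_i$, together
with a finite set of marked points of $D$, such that:
\begin{itemize}
\item $x$ makes each $D_i$ a simple branched covering of $\Delta$;
\item all multiple points are marked and ordinary, and the multiplicities of
$D_i$ at the marked points add up to $l_i$;
\item the marked points and the ramification points have distinct abscissas,
and $D$ is a complex curve near each of them.
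\end{itemize}
Its incidence matrix is defined as before. It is admissible, as one sees from
the linking numbers and exponent sums of the boundary braid. Let $W(D)$ be
obtained from a bidisc containing $D$ by blowing up the marked points and
removing a tubular neighborhood of the strict transform of $D$. The function
$x$ makes $W(D)$ a nearly Lefschetz fibration, which determines its symplectic
structure up to deformation (see \cite{MRW,PS2}). So isotopic arrangements
give equivalent fillings. The general fiber $D$ of a picture deformation is an
arrangement, after a small perturbation, and $W(D)$ is then the Milnor fiber
(see \cite[(5.1)]{JS} and \cite{PS2}).

\begin{theorem}[{\cite[Theorem 2.8 and Section 5]{PS2}}]\label{PS}
Each $W(D)$ is a Stein filling of the contact boundary of $X(C,l)$. Every
minimal symplectic filling is symplectic deformation equivalent to some
$W(D)$. If $W(D)$ and $W(D')$ are strongly diffeomorphic, then $D$ and $D'$
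have the same incidence matrix.
\end{theorem}

From now on, a minimal filling carries the boundary identification given by
such a presentation. It thus has an incidence matrix.

\subsection{Parametrized curves in general position}\label{gp}
Fix an admissible matrix, and let $j$ run through its heavy columns. We
consider points $Q_j=(a_j,b_j)$ with distinct abscissas, and maps
$\varphi_i=(P_i,y_i)$ from a disc or from $\C$ to $\C^2$. Here $P_i(\tau)$ is
a monic polynomial of degree $p_i$, and $y_i$ is a solution of
\begin{equation}\label{CR}
\db y_i=\overline{P_i'}\;V(P_i,y_i),
\end{equation}
for a smooth function $V:\C^2\to\C$ independent of $i$. For $V=0$ these are
complex curves. In general, the unramified local branches are graphs $y=g(x)$
with $\db g=V(x,g)$. Two of them through one point have the same $\db g$
there, so they are transverse if and only if their $\partial g$ differ.

A \emph{marking} of $P_i$ is a choice, for each $j$, of $m_{ij}$ distinct
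simple roots $\tau_{ij\nu}$ of $P_i-a_j$. We say that
$(\varphi_1,\dots,\varphi_i)$ is \emph{ordinary} if:
\begin{itemize}
\item $P_1,\dots,P_i$ have simple critical points, with values distinct from
each other and from the $a_j$;
\item each $\varphi_k$ is an immersion, and the sets $\varphi_k^{-1}(Q_j)$
form a marking of $P_k$;
\item any two local branches through one point are unramified and transverse,
and only the $Q_j$ may lie on more than two local branches.
\end{itemize}

\begin{lemma}\label{poly}
For fixed distinct $a_j$, the space of marked monic polynomials of degree
$p_i$ is connected.
\end{lemma}

\begin{proof}
The polynomials for which all $a_j$ are regular values give a dense open
subset of this space. It is a finite covering of a connected variety. Take a
generic polynomial $P$, with critical values $v_k$, and restrict the covering
to the line of polynomials $P+c$. The numbers $a_j-v_k$ are distinct. A
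meridian of $c=a_j-v_k$ permutes only the fiber over $a_j$. For fixed $j$
these meridians generate the monodromy group of $P$, which is the symmetric
group. So the monodromy is the product of the symmetric groups of the fibers,
and it is transitive on markings.
\end{proof}

\begin{lemma}\label{generic}
Let $(\varphi_1,\dots,\varphi_{i-1})$ be ordinary. Let $F$ consist of its
multiple points, its ramification points and the $Q_j$. Let $P_i$ be marked,
with simple critical points whose values are distinct and outside $x(F)$.
Let $y_i$ range over a smooth family of solutions of \eqref{CR} with
$y_i(\tau_{ij\nu})=b_j$. Suppose that the values of $y_i$ and $\partial y_i$
at any three distinct points, other than these prescribed values, depend
submersively on the parameters. Then $(\varphi_1,\dots,\varphi_i)$ is ordinary
for parameters outside a set of real codimension at least $2$. The same holds
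when all the data depend smoothly on a further real parameter.
\end{lemma}

\begin{proof}
Only the following failures are possible:
\begin{enumerate}
\item $\varphi_i(\tau)\in F$ for an unmarked $\tau$;
\item at a critical point of $P_i$, either $\partial y_i$ vanishes or
$\varphi_i$ meets another local branch;
\item at some $\tau_{ij\nu}$, $\varphi_i$ is tangent to another local branch;
\item outside $F$ and away from ramification, a local branch of $\varphi_i$ is
tangent to another local branch, or two local branches of $\varphi_i$ meet a
third local branch.
\end{enumerate}
Each of (1)--(3) is one complex equation, to be satisfied at one of finitely
many places. Each case of (4) is a pair of complex equations, at a place
depending on one complex parameter. These equations are submersive by
hypothesis. So the bad parameters are covered by countably many smooth images
of manifolds whose dimension is $2$ less than that of the family.
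\end{proof}

\section{From the incidence matrix to a smoothing component}

In this section $\cI$ is curvilinear and \eqref{normal} holds. We place its
picture deformations in families with irreducible base.

\subsection{A family of curves}
Let $T$ be the variety of the following data: distinct numbers $a_j$, indexed
by the heavy columns, and marked polynomials $P_1,\dots,P_r$. It is smooth,
and it is connected by Lemma \ref{poly}. For a point of $T$ and numbers $b_j$,
put $\Pi_i=\prod_{j,\nu}(\tau-\tau_{ij\nu})$. Let $\Lambda_i$ be the
polynomial of degree $<h_i$ with $\Lambda_i(\tau_{ij\nu})=b_j$. Take the
closure, in affine space, of the set of all tuples
$(a_j,P_i,\tau_{ij\nu},b_j,\Lambda_i)$, and let $Z$ be its normalization.

Give weight $e=\prod p_i$ to $x$, weight $e/p_i$ to the variable $\tau$ of the
$i$-th branch, and a weight larger than $e\max h_i$ to $y$. The resulting
action of $\C^*$ preserves the closure, and all coordinates have positive
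weight. So $Z$ is an irreducible weighted cone, and its vertex $o$ is the only
point above the origin. At $o$ we have $P_i=\tau^{p_i}$, $\Pi_i=\tau^{h_i}$
and $\Lambda_i=0$.

Let $(S,0)$ be a smooth germ. Choose holomorphic germs $H_i(\tau,s)$ with
$H_i(\tau,0)=\eta_i(\tau)/\tau^{h_i}$. This is possible because $h_i\le q_i$.
For each free column choose a point on the corresponding component of the
normalization, holomorphic in $s$ and equal to $0$ for $s=0$. Then
\begin{equation}\label{family}
\varphi_i=(P_i,\ \Lambda_i+\Pi_iH_i)
\end{equation}
deforms the parametrization of $C$ over the irreducible germ
$M=(Z\times S,(o,0))$. We say that this family is \emph{of type $\cI$} if its
general member, marked at its multiple points and at the chosen points, has
only ordinary multiple points and has incidence matrix $\cI$.

\begin{lemma}\label{exist}
There is a picture deformation with matrix $\cI$. Any two such picture
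deformations are induced by one family of type $\cI$ with $S=\C^2$, along arcs
which project isomorphically to the two axes. Here we allow finite base
changes, and changes of coordinates which are trivial on the special fiber.
\end{lemma}

\begin{proof}
Let $S$ parametrize the positions of the free points and the perturbations of
each $\eta_i/\tau^{h_i}$ by polynomials of degree $\le5$. Lemma \ref{generic},
applied to one branch after another with $V=0$, shows that the ordinary
members of \eqref{family} are dense. Deforming the parametrizations preserves
the numbers $\delta(C_i)$ and $C_i\cdot C_k$. By \eqref{num}, an ordinary
member therefore has exactly the double points prescribed by $\cI$. The
members are equisingular off a proper analytic subset of $M$. An arc through
the base point which is not contained in this subset is the required picture
deformation.

Now take any picture deformation with matrix $\cI$ and parameter $t$. After a
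base change, its marked points and their preimages are holomorphic in $t$.
Replace $x$ by $x+cty$, with $c$ generic. For $t\neq0$ the heavy points then
have distinct abscissas and no vertical branches. By the versality of the
polynomial unfolding of $\tau^{p_i}$, a reparametrization makes $x$ a monic
polynomial $P_i$ of degree $p_i$ on the $i$-th branch. Weierstrass division
gives $y_i=\Lambda_i+\Pi_iH_i$, holomorphically in $t$. For $t\ne0$ the
remainder $\Lambda_i$ is the interpolation polynomial. For $t=0$ it vanishes,
since $h_i\le q_i$. We get an arc through the origin of the closure above, and
it lifts to an arc through $o$ in $Z$.

Given two picture deformations, with quotients $H_i^1$ and $H_i^2$, take
$$H_i(\tau,t_1,t_2)=H_i^1(\tau,t_1)+H_i^2(\tau,t_2)-\eta_i(\tau)/\tau^{h_i},$$
and add the positions of the free points in the same way. The conditions
defining type $\cI$ are open, and they hold along the two arcs.
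\end{proof}

\subsection{The associated family of surfaces}

\begin{lemma}\label{flat}
A family of type $\cI$ gives a deformation of $X(C,l)$ over $M$. Along each
picture deformation in $M$, it induces the smoothing of Theorem \ref{JS}.
\end{lemma}

\begin{proof}
The curves of the family have equation
$f=\prod_i\prod_{P_i(\tau)=x}(y-y_i(\tau))$. The functions
$f_y(\varphi_i)/P_i'$ are holomorphic. They define a relative divisor $\fc$,
which is the conductor on each fiber. Put
$$E=2\fc-\sum_{i,j,\nu}(m_j-2)[\tau_{ij\nu}]+(\text{the free points}).$$
At a local branch of an ordinary $m$-fold point, $\fc$ has multiplicity $m-1$.
So $E=\fc+l$ on the general fiber. Divisibility of Weierstrass polynomials is
a closed condition, so $E-\fc$ is an effective relative divisor. Comparing
degrees, $E=\fc+l$ on the special fiber too.

Let $\cJ$ be the kernel of $\cO_{B\times M}\to\varphi_*\cO_E$. The target is
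free of finite rank over $\cO_M$. Since $E\ge\fc$, the cokernel has dimension
$\delta$ on every fiber. As $M$ is reduced, the cokernel is free. Hence the
image is a direct summand, and the formation of $\cJ$ commutes with base
change. By Lemma \ref{ideal}, $\cJ$ induces $J(C,l)$ on the special fiber and
$J(D,l)$ on the general one.

By the same lemma, the special and general fibers of the finite $\cO_M$-module
$\cO_{B\times M}/\cJ^k$ have the same dimension. So this module is free, for
every $k$. The Rees algebra of $\cJ$ is therefore flat over $M$ and commutes
with base change. The blow-up of $\cJ$ is the required deformation.
\end{proof}

\begin{theorem}\label{algebraic}
Exactly one smoothing component of $X(C,l)$ has incidence matrix $\cI$.
\end{theorem}

\begin{proof}
Existence follows from Lemma \ref{exist} and Theorem \ref{JS}. Suppose that
two components have matrix $\cI$. On each, take a general arc, contained in no
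other component. By Theorem \ref{JS} and Lemmas \ref{exist} and \ref{flat},
after base change the two smoothings are induced by one deformation over $M$,
along two smooth arcs with distinct tangents. By versality, the given map from
the union of these arcs to the miniversal base extends to $M$. Since $M$ is
irreducible, its image lies in one component. So the two components coincide.
\end{proof}

\section{An interpolation problem}

The purpose of this section is to solve \eqref{CR} with prescribed values and
prescribed behavior at infinity. We assume \eqref{normal}, fix an index $i$,
and write $q=q_i$ and $\kappa=q_i/p_i$.

\subsection{A model at infinity}
Consider only the functions $g_a(\theta)$ which come from $C_1,\dots,C_i$.
Their Puiseux series have order at least $\kappa$, so $\alpha_{ab}\ge\kappa$.
Put $c_a=-\ii g_a'-\kappa g_a$. Then \eqref{speed} gives
\begin{equation}\label{mono}
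\operatorname{Re}\frac{c_a-c_b}{g_a-g_b}>-\varepsilon\qquad(a\ne b).
\end{equation}

\begin{lemma}\label{field}
There are a smooth function $Y:\R/2\pi\Z\times\C\to\C$ and a number $d>0$ such
that:
\begin{enumerate}
\item $Y(\theta,y)=c_a(\theta)$ whenever $|y-g_a(\theta)|\le d$;
\item the quotients $(Y(\theta,y)-Y(\theta,y'))/(y-y')$ are bounded, with real
part at least $-2\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\theta_0$. On a small closed disc around each $g_a(\theta_0)$, let $Y_0$
be the constant $c_a(\theta_0)$. By \eqref{mono}, the difference quotients of
$Y_0$ lie in a compact subset of $\{\operatorname{Re}z>-\varepsilon\}$. So
they lie in the disc $|z-\lambda|\le\lambda+\varepsilon$ for some large
$\lambda$. This means that $Y_0(y)-\lambda y$ is
$(\lambda+\varepsilon)$-Lipschitz. Extend this function to $\C$ with the same
constant, by Kirszbraun's theorem, and convolve the resulting $Y_0$ with a
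narrow bump function. We get a smooth $Y_0$ whose difference quotients lie in
the same disc, and which still equals $c_a(\theta_0)$ near $g_a(\theta_0)$.

Let $\beta_a$ be bump functions with disjoint supports, equal to $1$ near
$g_a(\theta_0)$. Then $Y_0+\sum_a(c_a(\theta)-c_a(\theta_0))\beta_a$ satisfies
(1) and (2) for $\theta$ near $\theta_0$. Both conditions are convex, so a
partition of unity on the circle finishes the proof.
\end{proof}

Define
$$V_\infty(x,y)=-\frac{\kappa y+Y(\arg x,y)}{2\overline x}.$$
The graphs $y=g_a(\arg x)$ satisfy $\db y=\ii g_a'/(2\overline x)=V_\infty(x,y)$.
Fix a smooth function $\chi(x)$ which vanishes near $0$ and equals $1$ outside
$\Delta$. We call $V$ \emph{tame} if $V-\chi V_\infty$ has compact support in
$\C^2$.

For a monic polynomial $P$ of degree $p_i$ and for large $\tau$, let
$\zeta\sim\tau$ be the $p_i$-th root of $P(\tau)$, and put
$\gamma_i^P(\tau)=\eta_i(\rho^{1/p_i}\zeta/|\zeta|)$. Then $(P,\gamma_i^P)$
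parametrizes the graphs $y=g_a(\arg x)$ which come from $C_i$.

\subsection{Existence and uniqueness of solutions}

\begin{proposition}\label{interp}
Let $V$ be tame and let $P$ be monic of degree $p_i$. Given distinct points
$\tau_1,\dots,\tau_q$ and numbers $z_1,\dots,z_q$, there is a unique smooth
$y:\C\to\C$ such that
$$\db y=\overline{P'}\,V(P,y),\qquad y(\tau_k)=z_k,\qquad
\lim_{\tau\to\infty}(y-\gamma_i^P)=0 .$$
Suppose that the data depend smoothly on $s\in[0,1]$, with $V-\chi V_\infty$
supported in a fixed compact set. Then $y$ depends continuously on $s$ in
$C^\infty_{\rm loc}$, and the limit is uniform in $s$.
\end{proposition}

\begin{proof}
\emph{Uniqueness.} Let $w\not\equiv0$ be the difference of two solutions.
Locally $|\db w|\le c|w|$. By the similarity principle \cite{V}, the zeros of
$w$ are isolated and have positive index. There are at least $q$ of them. Near
infinity, Lemma \ref{field} (1) gives
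$\db w=-\kappa\overline{P'}w/(2\overline P)$, so $|P|^\kappa w$ is holomorphic
there. This function is $o(|\tau|^q)$. Hence $w$ has winding number at most
$q-1$ on large circles, a contradiction.

\emph{Existence.} Choose a smooth $u$ equal to $\gamma_i^P$ near infinity, and
write $y=u+w$. The equation becomes $\db w=\Psi(\tau,w)$, where $\Psi$ is
Lipschitz in $w$, locally uniformly in $\tau$. For $|\tau|\ge R$, with $R$
large,
$$\Psi(\tau,w)=-\frac{\overline{P'}}{2\overline P}\,
\bigl(\kappa+\Theta(\tau,w)\bigr)\,w ,$$
where $\Theta$ is a difference quotient of $Y$ and vanishes for small $w$. Let
$\beta(\tau,w)$ be a compactly supported cutoff, equal to $1$ near
$\{|\tau|\le R,\ w=0\}$. Put $g=\beta\Psi$ and $A=(1-\beta)\Psi/w$. Both are
continuous, $g$ has compact support, and $\Psi=Aw+g$. Since $\tau P'/P\to p_i$
and $2\varepsilon p_i\le1/4$, Lemma \ref{field} (2) gives, uniformly in $w$,
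\begin{equation}\label{Abound}
|A|\le\frac c{1+|\tau|},\qquad
\operatorname{Re}(2\overline\tau A)\le-q+\frac12\quad\text{for large }|\tau| .
\end{equation}

Let $C_0$ be the Banach space of continuous functions on $\C$ which tend to
$0$ at infinity. For $w\in C_0$ put $A_w(\tau)=A(\tau,w(\tau))$, define $g_w$
likewise, and set
$$\sigma(\tau)=\frac1\pi\int_\C A_w(\xi)
\Bigl(\frac1{\tau-\xi}+\frac1\xi\Bigr)d^2\xi,\qquad
v(\tau)=\frac1\pi\int_\C\frac{e^{-\sigma(\xi)}g_w(\xi)}{\tau-\xi}\,d^2\xi .$$
Then $\db\sigma=A_w$ and $\db v=e^{-\sigma}g_w$. All the following bounds are
independent of $w$. The functions $\sigma$ and $v$ are bounded in H\"older
norm on each compact set, and $v$ is bounded. Splitting the first integral at
$|\xi|=2|\tau|$ and using the first inequality of \eqref{Abound}, we find
$$\sigma(\tau)=\frac1\pi\int_{|\xi|<|\tau|}
\frac{\overline\xi A_w(\xi)}{|\xi|^2}\,d^2\xi+O(1).$$
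The second inequality now gives $|e^{\sigma}|\le c(1+|\tau|)^{-q+1/2}$.

There is a unique polynomial $f$ of degree $<q$ such that
$\tilde w=e^\sigma(v+f)$ takes the values $z_k-u(\tau_k)$ at the points
$\tau_k$. Its coefficients are bounded. Therefore
\begin{equation}\label{decay}
\db\tilde w=A_w\tilde w+g_w,\qquad |\tilde w|\le c(1+|\tau|)^{-1/2},
\end{equation}
and $\tilde w$ has uniform local H\"older bounds. So $w\mapsto\tilde w$ maps
$C_0$ into a compact subset of itself. By dominated convergence and this
compactness, the map is continuous. Schauder's theorem gives a fixed point,
which is smooth by elliptic regularity.

\emph{Continuity.} The bounds above are uniform in $s$. So if $s_n\to s$, a
subsequence of the solutions converges in $C^\infty_{\rm loc}$ to a solution
for $s$ which satisfies the bound in \eqref{decay}. By uniqueness it is the
solution already found.
\end{proof}

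We also need the fact that solutions on a compact disc are very flexible.

\begin{lemma}\label{flex}
Let $V_s$ and $P_s$ depend smoothly on $s\in[0,1]$, and let $K\subset\C$ be a
closed disc. The pairs $(s,y)$, where $y\in C^{1,1/2}(K)$ solves
$\db y=\overline{P_s'}V_s(P_s,y)$, form a Banach manifold which submerses to
$[0,1]$. On each fiber, the values of $y$ and $\partial y$ at any finite set
of interior points define a submersion.
\end{lemma}

\begin{proof}
The linearized equation is a real linear Cauchy--Riemann operator on $K$.
Extend it to a line bundle of degree $2k-1$ on the Riemann sphere, where $k$
is the number of points. The extension is onto, its kernel has real dimension
$4k$, and a nonzero element of the kernel has $2k-1$ zeros, counted with
positive multiplicities (see \cite{HLS} or \cite[Appendix C]{MS}). So the
operator on $K$ has a bounded right inverse, and the implicit function theorem
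applies. If an element $w$ of the kernel has $w=\partial w=0$ at the $k$
points, then it has $k$ multiple zeros, so $w=0$. Hence the evaluation maps
the kernel onto $\C^{2k}$. By interior regularity, the evaluation is smooth on
the manifold of solutions, also with respect to the points.
\end{proof}

\section{From the incidence matrix to the filling}

We now prove the isotopy theorem and deduce the results announced in the
introduction, Theorems \ref{main} and \ref{stable}.

\subsection{The isotopy of arrangements}

\begin{theorem}\label{isotopy}
Two arrangements bounded by $(C,l)$ which have the same curvilinear incidence
matrix are isotopic through such arrangements.
\end{theorem}

\begin{proof}
Assume \eqref{normal}, and call the arrangements $D^0$ and $D^1$.

\emph{Step 1: parametrizations.} Isotope each arrangement so that near the
boundary it consists of the graphs $y=g_a(\arg x)$, and extend it over $\C$ by
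these graphs. Each component becomes a plane which is a proper branched
covering of $\C$. By uniformization it has a parametrization
$\varphi_i=(P_i,y_i)$, with $P_i$ monic of degree $p_i$ and
$y_i=\gamma_i^{P_i}$ near infinity. Call such a parametrization
\emph{standard at infinity}. The functions $\db y_i/\overline{P_i'}$ are
smooth, and they vanish near the multiple points and the ramification points.
Elsewhere the curve is embedded. So they extend to one smooth function on
$\C^2$. Thus $D^0$ and $D^1$ solve \eqref{CR} for functions $V^0$ and $V^1$,
and they are ordinary. Label their heavy points $Q_j^0$ and $Q_j^1$ by the
heavy columns.

We prove the following statement by induction on $i$.

\smallskip
$(*)_i$\quad\emph{The heavy points and the first $i$ components of $D^0$ and
$D^1$ are joined by a smooth family $(Q_j^s;\varphi_1^s,\dots,\varphi_i^s)$,
$s\in[0,1]$, which is ordinary, is standard outside a fixed compact set, and
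solves \eqref{CR} for a smooth family $V_s$.}

\smallskip
For $i=0$ this only asks to move the points while keeping their abscissas
distinct. Assume $(*)_{i-1}$. We may take the family to be constant near $s=0$
and near $s=1$.

\emph{Step 2: a path of solutions.} Since \eqref{CR} is affine in $V$, linear
interpolation near the ends lets us assume $V_0=V^0$ and $V_1=V^1$. Let
$V_\infty$ be the model attached to the index $i$. Replace $V_s$ by
$\beta V_s+(1-\beta)\chi V_\infty$, where $\beta$ has compact support and
equals $1$ on a large ball. Now $V_s$ is tame. The curves $\varphi_k^s$ for
$k<i$, and $\varphi_i^0$, $\varphi_i^1$, are still solutions, because their
standard ends solve the equation of $V_\infty$.

Let $F_s$ be the finite set of Lemma \ref{generic}. Its points move smoothly
with $s$. Starting from $P_i^0$, choose a path of polynomials for which the
abscissas of the $Q_j^s$ are regular values, and transport the marking along
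it. By Lemma \ref{poly} we can complete it, near $s=1$, to a path of marked
polynomials $P_i^s$ ending at $P_i^1$. By general position, we may assume that
the critical points of $P_i^s$ are simple, with distinct values outside
$x(F_s)$.

The marking consists of $h_i\le q_i$ points. At these we prescribe the
ordinates of the corresponding $Q_j^s$. Add $q_i-h_i$ further moving points,
keeping all the points distinct. At each new point prescribe a path of values
from that of $y_i^0$ to that of $y_i^1$. Proposition \ref{interp} gives a
continuous path of solutions $y^s$. By uniqueness, $y^0=y_i^0$ and
$y^1=y_i^1$.

\emph{Step 3: general position.} The convergence at infinity is uniform in
$s$. So there is an $R$ such that, over $\{|x|\ge R\}$, we have
$V_s=V_\infty$, the earlier components are standard, and the distance from
$y^s$ to $\gamma_i^{P_i^s}$ is less than a third of $\min_{a\ne b}|g_a-g_b|$.
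Choose a closed disc $K$ whose interior contains all the sets
$\{|P_i^s|\le R+2\}$.

In the manifold of Lemma \ref{flex}, the $h_i$ conditions at the marking
define a submanifold which still submerses to $[0,1]$. The path $y^s|_K$ is a
continuous section of it. Approximate it by a smooth section with the same
ends. By Lemma \ref{flex}, near any $s\in(0,1)$ and any triple of points, this
section lies in a finite dimensional family of sections satisfying the
submersion hypothesis of Lemma \ref{generic}. The failures listed in the proof
of that lemma have codimension $2$. By the theorems of Sard and Baire, an
arbitrarily small perturbation of the section, with the same ends, avoids all
of them in the interior of $K$.

Over $\{R+1\le|x|\le R+2\}$ interpolate from the perturbed solution to
$\gamma_i^{P_i^s}$, and use $\gamma_i^{P_i^s}$ beyond. This changes nothing
for $s=0,1$. Over $\{|x|\ge R\}$ all sheets remain disjoint graphs. So we can
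modify $V_s$ near the new sheets to keep \eqref{CR} valid. This proves
$(*)_i$.

\emph{Step 4: return to arrangements.} Take the family given by $(*)_r$. Join
the free marked points of $D^0$ to those of $D^1$ along their components,
avoiding each other and the other special points. It remains to make the
curves complex near the marked points and the ramification points.

Near a marked point $(x_0,y_0)$, use a cutoff of small support to replace each
local branch $g$ by $y_0+\partial g(x_0)(x-x_0)$. The difference of two such
branches remains $c(x-x_0)+O(|x-x_0|^2)$ with $c\ne0$, because they have the
same $\db g(x_0)$. So no intersection is created. At a critical point $\tau_0$
of $P_i$ we have $\db y_i=0\ne\partial y_i$. There we replace $y_i$ by its
linearization in the same way. The two nearby sheets then differ by
$2\partial y_i(\tau_0)(\tau-\tau_0)+O(|\tau-\tau_0|^2)$, so again no
intersection is created. For $s=0,1$, linear interpolation joins the modified
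curve to the original one through curves which are complex near these points.

Finally, rescale $x$ so that the whole family is standard outside $\Delta$.
Coincidences between abscissas of special points have codimension $2$, and a
small perturbation removes them.
\end{proof}

\subsection{The correspondence}

\begin{theorem}\label{main}
Let $(C,l)$ be a standard decorated germ, and let $\cI$ be a curvilinear
admissible matrix. Then exactly one smoothing component of $X(C,l)$ has
incidence matrix $\cI$. Every minimal symplectic filling of the contact
boundary of $X(C,l)$ with incidence matrix $\cI$ is equivalent to the Milnor
fiber of that component.
\end{theorem}

\begin{proof}
The first assertion is Theorem \ref{algebraic}. By subsection \ref{fill}, the
filling and the Milnor fiber are both given by arrangements with matrix $\cI$.
These are isotopic by Theorem \ref{isotopy}.
\end{proof}

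\begin{corollary}
If $C$ has multiplicity at most $3$, then the smoothing components of
$X(C,l)$, the minimal symplectic fillings of its boundary and the admissible
matrices correspond bijectively.
\end{corollary}

\begin{proof}
We check that every admissible matrix is curvilinear. If there are $k>0$ heavy
columns, then $p=3$ and $h_i=kp_i$. If $C$ has a smooth branch, take it as
$L$: by \eqref{num}, it meets each other branch $C_i$ with multiplicity at
least $kp_i$. Otherwise $C$ is irreducible, with characteristic exponents
$(3,q)$, and $3k\le\delta=q-1$. Take $L$ with $C\cdot L=q$.
\end{proof}

For arbitrary $C$, the theorem covers the fillings of small Betti number.

\begin{corollary}
Let $L$ be a smooth germ. Every minimal symplectic filling $W$ with
$$b_2(W)\le|l|-\delta-r+\tfrac13\min_i\,(C_i\cdot L)$$
is the Milnor fiber of exactly one smoothing component of $X(C,l)$.
\end{corollary}

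\begin{proof}
If the matrix of $W$ has $n$ columns, then $b_2(W)=n-r$. From
$\sum m_j=|l|$ and $\sum\binom{m_j}2=\delta$ we get
$n=|l|-\delta+\sum\binom{m_j-1}2$. Since $m\le3\binom{m-1}2$ for $m\ge3$, the
hypothesis gives $h_i\le C_i\cdot L$.
\end{proof}

\subsection{Consequences for arbitrary fillings}
Suppose that $p\ge2$, the case $p=1$ being covered above. For $N\ge1$, let
$C^N$ be the germ with branches $(\tau^{p_i},\tau^{Np_i}\eta_i(\tau))$, and
put $l_i^N=l_i+Np_i(p-1)$. One recovers $C$ from $C^N$ by $N$ blow-ups, at
each of which the $i$-th branch has multiplicity $p_i$. It follows that
$(C^N,l^N)$ is standard. The resolution graph of $X(C^N,l^N)$ is that of
$X(C,l)$ with chains of $(-2)$-vertices attached.

Let $e_1,\dots,e_r$ be the unit columns. Given a matrix $\cI$, form $\cI^N$ by
adding $N\binom{p_i}2$ columns $2e_i$ for each $i$, and $Np_ip_k$ columns
$e_i+e_k$ for each $i<k$. If $\cI$ is admissible for $(C,l)$, then $\cI^N$ is
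admissible for $(C^N,l^N)$, by Noether's formulas.

There is a corresponding operation on arrangements. The boundary braid of
$C^N$ is that of $C$ multiplied by $N$ full twists. A full twist is the
boundary of $p$ generic lines. So we may fix, over an annulus, a curve joining
the two braids whose only singularities are $N\binom p2$ nodes, all of which
we mark. Gluing it to an arrangement $D$ with matrix $\cI$ gives an
arrangement $D^N$ bounded by $(C^N,l^N)$, with matrix $\cI^N$. Each new node
adds a Lefschetz critical point, whose vanishing cycle surrounds two holes of
the page. Thus
$$W(D^N)=W(D)\cup U_N ,$$
where the cobordism $U_N$ consists of $N\binom p2$ Lefschetz $2$-handles and
does not depend on $D$.

\begin{theorem}\label{stable}
Let $(C,l)$ be a standard decorated germ, and let $N\ge\max_i l_i/p_i$. Let
$W$ and $W'$ be any minimal symplectic fillings of the contact boundary of
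$X(C,l)$.
\begin{enumerate}
\item $W\cup U_N$ is equivalent to the Milnor fiber of exactly one smoothing
component of $X(C^N,l^N)$.
\item $W\cup U_N$ and $W'\cup U_N$ are equivalent if and only if $W$ and $W'$
have the same incidence matrix.
\item For every admissible matrix $\cI$ of $(C,l)$, the matrix $\cI^N$ belongs
to exactly one smoothing component of $X(C^N,l^N)$, and to exactly one minimal
symplectic filling of its boundary.
\end{enumerate}
\end{theorem}

\begin{proof}
The added columns are not heavy. So for $\cI^N$ we have
$$h_i\le l_i\le Np_i\le C_i^N\cdot\{y=0\}.$$
Thus $\cI^N$ is curvilinear, and (3) follows from Theorem \ref{main}. The
matrix $\cI^N$ determines $\cI$, and it is an invariant of the filling by
Theorem \ref{PS}. So (3) implies (1) and (2).
\end{proof}

\subsection{An example}\label{examp}
We show that the bound in Theorem \ref{main} cannot be improved. Fix $q\ge1$.
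Let $C$ have the six branches $y=\lambda_ix^q$, with distinct nonzero
$\lambda_i$, and let $l_i\ge q+2$. For $q=1$ these are the six lines of the
final example of \cite{NP2}. Form $\cI$ from $q-1$ columns of ones, the
columns of the four triple points and three double points of the six lines
joining four general points, and the necessary free columns. This matrix is
admissible, and for $L=\{y=0\}$ we have
$$h_i=q+1=C_i\cdot L+1 .$$

Suppose that the $\lambda_i$ are the slopes of six such lines
$y=\lambda_ix+\mu_i$. Then, for generic constants $c_k$, the curves
$$y=(\lambda_ix+t\mu_i)\prod_{k=1}^{q-1}(x-tc_k)$$
form a picture deformation with matrix $\cI$. So the contact boundary, which
does not depend on the $\lambda_i$, has a Stein filling with this matrix.

Conversely, let the graphs $y=f_i(x,t)$ form a picture deformation with matrix
$\cI$. Divide the functions $f_i-f_1$ by the monic polynomial whose roots are
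the abscissas of the $q-1$ sextuple points. We obtain deformations of the
lines $y=(\lambda_i-\lambda_1)x$ which join four points in pairs. As $t\to0$,
the slopes of the six chords tend to the numbers $\lambda_i-\lambda_1$. These
slopes are unchanged by translations and homotheties of the four points. So
they depend on at most five parameters, and they lie in a proper algebraic
subset of $\C^6$. Shearing shows that we may take this subset invariant under
adding one constant to all coordinates. It then contains
$(\lambda_1,\dots,\lambda_6)$.

Hence, for general $\lambda_i$, no smoothing component of $X(C,l)$ has matrix
$\cI$, although a Stein filling does. Both assertions of Theorem \ref{main}
fail for this matrix.

\end{document}
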